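\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cS}{\mathcal{S}}
\title{Steiner triple systems that colour all cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Steiner triple system $\cS$, an \textit{$\cS$-colouring} of a cubic graph assigns a point of $\cS$ to each edge so that the three edges at every vertex receive a block. The system is \textit{universal} if it colours every simple cubic graph. The universal point-transitive systems are known. In this paper no symmetry is assumed, and we prove that $\cS$ colours every simple cubic graph without a bipartite end if and only if it colours one particular graph on $16$ vertices. For systems with no mitre, the same graph decides universality. For arbitrary systems we determine the blocks from which the bridges of all simple cubic graphs can be coloured, and deduce that a single copy of a certain eight-block configuration makes a system universal.

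To obtain these results we show that the bridge of any end can take every colour available to it when the end is a subdivided $K_4$ or, in the bipartite case, a subdivided $K_{3,3}$. We also show that the rest of the graph can be coloured with all of its bridges in any prescribed block.
\end{abstract}

\section{Introduction}

A \textit{Steiner triple system} $\cS$ of order $v$ consists of $v$ \textit{points} and a collection of $3$-sets of points, called \textit{blocks}, such that any two points lie in exactly one block. We always assume that $v>3$. The system is \textit{projective} if it consists of the points and lines of some PG($d,2$), and \textit{affine} if it consists of those of some AG($d,3$). A \textit{mitre} is a set of five blocks
\[\{t,e,g\},\ \{t,f,h\},\ \{t,p,q\},\ \{e,f,p\},\ \{g,h,q\}\]
on seven points. An \textit{$\cS$-colouring} of a cubic graph is an assignment of points to its edges under which the three edges at each vertex receive the three points of a block. If every simple cubic graph has an $\cS$-colouring then $\cS$ is \textit{universal}.

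Deleting the bridges of a simple cubic graph leaves components that we call its \textit{pieces}. A piece incident with exactly one bridge is an \textit{end}. An end is \textit{bipartite} if suppressing its vertex of degree $2$ produces a bipartite graph.

These colourings generalise $3$-edge-colourings, and their basic properties were established by Holroyd and \v{S}koviera~\cite{HS}.

\begin{theorem}
Every bridgeless cubic graph is coloured by every Steiner triple system of order greater than $3$. A projective system colours no cubic graph with a bridge, and an affine system colours none with a bipartite end.
\end{theorem}

They conjectured that there are no other obstructions for simple graphs. Grannell, Griggs, Knor and \v{S}koviera~\cite{GGKS} found a universal system of order $381$, and P\'al and \v{S}koviera~\cite{PS} found one of order $21$. Kr\'al', M\'a\v{c}ajov\'a, P\'or and Sereni~\cite{KMPS} then proved the following.

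\begin{theorem}\label{transitive}
Every point-transitive Steiner triple system that is neither projective nor affine is universal.
\end{theorem}

Transitivity cannot be omitted. Grannell, Griggs, M\'a\v{c}ajov\'a and \v{S}koviera~\cite{GGMS} disproved the conjecture by constructing infinitely many non-universal systems that are neither projective nor affine, and they also gave a sufficient condition for universality. This leaves the problem of determining for which systems the conclusion of the conjecture does hold. In a point-transitive system the pieces of a graph can be coloured separately and then matched across the bridges by automorphisms. In a general system the colours on the bridges have to be controlled from the start.

In the present paper we obtain this control. We solve the problem completely for graphs without a bipartite end, and completely for systems without a mitre. We fall short of a full classification of universal systems in one case, which is described at the end of the paper.

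The paper is organised as follows. Section~\ref{Sec:Def} contains definitions. Section~\ref{Sec:Forest} gives a construction that turns a $2$-factor and two forests into a colouring, and in Section~\ref{Sec:Pendant} it is applied to the pieces that are not ends. Sections~\ref{Sec:Bip} and~\ref{Sec:Nonbip} deal with bipartite and non-bipartite ends. In Section~\ref{Sec:Main} these ingredients are combined to prove the three theorems below. Here $G_{16}$ is obtained from three copies of $K_4$ by subdividing one edge of each and joining the three new vertices to a common further vertex, and $G_{22}$ is obtained in the same way from three copies of $K_{3,3}$.

\begin{theorem}\label{main1}
A Steiner triple system colours every simple cubic graph without a bipartite end if and only if it colours $G_{16}$. It colours every simple cubic graph without a non-bipartite end if and only if it colours $G_{22}$.
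\end{theorem}

\begin{theorem}\label{main2}
Let $\Delta$ be a block of $\cS$. Every simple cubic graph has an $\cS$-colouring with all bridges coloured from $\Delta$ if and only if $G_{16}$ and $G_{22}$ have such colourings.
\end{theorem}

\begin{theorem}\label{main3}
A Steiner triple system with no mitre is universal if and only if it colours $G_{16}$. A Steiner triple system with a mitre always colours $G_{16}$.
\end{theorem}

\section{Some Definitions}\label{Sec:Def}

For distinct points $x$ and $y$ we write $xy$ for the third point of the block containing them. A \textit{triangle} is an ordered triple of distinct points that do not form a block.

Unless called simple, cubic graphs may have parallel edges, but they have no loops. Auxiliary graphs may have loops. In Sections~\ref{Sec:Def}--\ref{Sec:Pendant} a cubic graph may also have \textit{pendant edges}, which have only one end. These count towards degrees and may belong to perfect matchings, but they are ignored in cuts and in questions of connectivity. For a vertex set $U$, the number of non-pendant edges with exactly one end in $U$ is denoted by $d(U)$. A graph with one vertex is $k$-edge-connected for every $k$.

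Let $\{a_1a_2,b_1b_2\}$ be a $2$-edge-cut of a $2$-edge-connected cubic graph $H$, with sides $V_i\ni a_i,b_i$. Then $a_i\neq b_i$ unless $V_i$ is a single vertex carrying a pendant edge. Apart from that case, the \textit{reductions} $H_i=H[V_i]+a_ib_i$, in which pendant edges are retained, are smaller $2$-edge-connected cubic graphs. When there are no pendant edges, $H$ is bipartite if and only if both reductions are, because counting edges shows that any bipartition of $H[V_i]$ separates $a_i$ from $b_i$.

Let $\rho$ be an edge of a cubic graph $H$ without pendant edges. Cut $\rho$ into two pendant edges, its \textit{halves}. A \textit{split colouring} of $(H,\rho)$ is an $\cS$-colouring of the resulting graph in which the halves receive distinct points $p$ and $q$. We call $(p,q)$ its \textit{pair} and $pq$ its \textit{value}. Thus if an end is obtained from $H$ by subdividing $\rho$, the values are precisely the colours that its bridge can take. We write $X$ for the set of values of $K_4$ and $Y$ for the set of values of $K_{3,3}$. For these two graphs the choice of $\rho$ is immaterial, and $(q,p)$ is a pair whenever $(p,q)$ is.

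The split colourings of $K_4$ correspond to the triangles $(t,e,f)$ for which
\begin{equation}\label{K4}
g=te,\qquad h=tf,\qquad p=ef,\qquad q=gh,\qquad p\neq q.
\end{equation}
The value $pq$ equals $t$ exactly when these seven points form a mitre. The split colourings of $K_{3,3}$ correspond to the arrays
\begin{equation}\label{K33}
\begin{array}{ccc} * & ac & bd\\ ab & a & b\\ cd & c & d\end{array}
\end{equation}
whose rows and columns are blocks when $*$ is read as $p=(ac)(bd)$ in its row and as $q=(ab)(cd)$ in its column, where $p\neq q$.

\section{Two-Forest Construction}\label{Sec:Forest}

The construction in this section uses only six blocks. Colourings of bridgeless graphs by such small configurations go back to~\cite{HS,K+,MS}. We need a form in which particular edges can be controlled.

Let $M$ be a perfect matching of a cubic graph $H$ and let $F$ consist of the remaining edges. Each component of $F$ is a cycle or a path that begins and ends with a pendant edge. Let $\Gamma$ be the graph whose vertices are these components and whose edges are the non-pendant edges of $M$.

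A set $N\subseteq E(\Gamma)$ is \textit{admissible} if every cycle of $F$ has an even number of vertices that are not ends of edges of $N$. An \textit{$N$-signing} gives each edge of $F$ a sign so that the two edges of $F$ at a vertex have the same sign if and only if that vertex is an end of an edge of $N$. Such a signing exists precisely when $N$ is admissible, and it can be reversed on each component of $F$ independently. An edge of $N$ is \textit{coherent} if the signs at its two ends agree. If $N$ is an admissible forest of $\Gamma$, then all of its edges can be made coherent by working outwards in each tree, even when the signing is prescribed at one vertex of each tree.

\medskip
\noindent\textbf{Two-Forest Construction}: Let $A$ and $B$ be disjoint admissible sets, let $\alpha$ be an $A$-signing and let $\beta$ be a $B$-signing. Take a triangle $(t,e,f)$ and put $g=te$ and $h=tf$. Colour the edges of $H$ as follows.
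\begin{itemize}
\item Type 1 edges: An edge of $F$ receives $e$, $f$, $g$ or $h$ according as $(\alpha,\beta)$ is $(+,+)$, $(+,-)$, $(-,-)$ or $(-,+)$ on it.
\item Type 2 edges: An edge of $M\setminus(A\cup B)$ receives $t$.
\item Type 3 edges: An edge of $A$ receives $ef$ at an end where $\alpha$ is $+$, and $gh$ at an end where $\alpha$ is $-$.
\item Type 4 edges: An edge of $B$ receives $eh$ at an end where $\beta$ is $+$, and $fg$ at an end where $\beta$ is $-$.
\end{itemize}
The points $e,f,g,h$ are distinct and every vertex sees a block. Reversing both signings interchanges $ef$ and $gh$. This proves the following.

\begin{lemma}\label{signs}
If all edges of $A$ and $B$ are coherent, the construction gives an $\cS$-colouring of $H$. If $H$ has no pendant edges and $\rho\in A$ is the only incoherent edge, then every pair of $K_4$ is a pair of $(H,\rho)$.
\end{lemma}

The forests will come from the matroid base packing theorem~\cite{EF}. It states that two matroids on $E$, with rank functions $r_1$ and $r_2$, have disjoint bases if and only if $|E\setminus E'|\geq\sum_i(r_i(E)-r_i(E'))$ for all $E'\subseteq E$.

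\begin{lemma}\label{trees}
\textnormal{(i)} Let $R$ be a non-empty set of vertices in a $2$-edge-connected graph, and suppose that at least four edges leave every non-empty vertex set disjoint from $R$. Then there are a spanning forest $T_1$, with exactly one vertex of $R$ in each component, and a spanning tree $T_2$ that is edge-disjoint from $T_1$.

\textnormal{(ii)} A $4$-edge-connected graph has two edge-disjoint spanning trees avoiding any given edge.
\end{lemma}

\begin{proof}
Suppose that the spanning subgraph with edge set $E'$ has $m$ components, of which $m_0$ miss $R$. We may assume that $m\geq2$. In (i) we need $m_0+(m-1)$ edges outside $E'$, and at least $(4m_0+2(m-m_0))/2=m+m_0$ edges join different components. In (ii) we need $2(m-1)$, and at least $2m-1$ remain after the given edge is deleted.
\end{proof}

The matching will come from a theorem of Kaiser and \v{S}krekovski~\cite{KS}.

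\begin{theorem}\label{KS}
Every $2$-edge-connected cubic graph $G$ without pendant edges has a $2$-factor that meets all minimal edge-cuts of size $3$ or $4$. It can be chosen to avoid any given edge.
\end{theorem}

The second sentence is a formal consequence of the first. Suppose that an edge $\varepsilon$ at a vertex $w$ lies in all such $2$-factors. Replace three vertices of $K_4$ by copies of $G-w$ so that the three copies of $\varepsilon$ meet at the fourth vertex. A $2$-factor of the stated kind in the new graph induces one in each copy of $G$, and so has degree $3$ at the fourth vertex, which is absurd.

\section{Pendant Edges Coloured from One Block}\label{Sec:Pendant}

In order to apply Lemma~\ref{trees} we need many non-pendant edges to leave each union of cycles of $F$.

\begin{lemma}\label{matching}
Let $H$ be a $2$-edge-connected cubic graph with at least two vertices and at least two pendant edges, in which both sides of every $2$-edge-cut carry a pendant edge. Let $w$ be a vertex carrying a pendant edge and let $\varepsilon$ be any edge at $w$. Then there is a perfect matching $M\ni\varepsilon$ such that $d(U)\geq4$ whenever $U$ is the vertex set of a non-empty union of cycles of $F$ and $w\notin U$.
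\end{lemma}

\begin{proof}
We use induction on the number of vertices. First suppose that some $2$-edge-cut has sides $V_1\ni w$ and $V_2$, each with at least two vertices. Form $H'_1$ from $H$ by shrinking $V_2$ to a vertex $w_2$ with one pendant edge, and form $H'_2$ by shrinking $V_1$ to $w_1$ in the same way. Both graphs satisfy the hypotheses. Take a matching $M_1$ for $(H'_1,w,\varepsilon)$. Then take a matching $M_2$ for $(H'_2,w_1,\varepsilon')$, where $\varepsilon'$ is the edge of the cut that lies in $M_1$ if there is one, and is the pendant edge at $w_1$ otherwise. These combine to give a perfect matching $M$ of $H$ that contains at most one edge of the cut.

Let $U$ be as in the statement. If one of its cycles crosses the cut, then $(U\cap V_1)\cup\{w_2\}$ is a union of cycles in $H'_1$, and the edges leaving it also leave $U$. Otherwise each non-empty $U\cap V_i$ is a union of cycles in $H'_i$, so that $d(U\cap V_i)\geq4$, and at most one edge joins $U\cap V_1$ to $U\cap V_2$. In both cases $d(U)\geq4$.

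Now suppose that there is no such cut. Choose a non-pendant edge $wz\neq\varepsilon$. Let $\mathcal U$ consist of the sets $U\subseteq V(H)\setminus\{w,z\}$ for which $|U|\geq2$, $d(U)\leq3$ and $H[U]$ is $2$-edge-connected. For such a set $d(U)=3$ and $H-U$ is connected. Any two members $U,U'$ of $\mathcal U$ are nested or disjoint. Otherwise $U\cap U'$ sends at least two edges to each of $U\setminus U'$ and $U'\setminus U$, and so
\[6=d(U)+d(U')\geq d(U\cap U')+d(U\cup U')\geq4+3.\]

Each vertex carries at most one pendant edge. Since the members of $\mathcal U$ are nested or disjoint and avoid $w$, we can replace the pendant edges by a tree with the following properties. Its leaves are the vertices that carried pendant edges, its other vertices are new and have degree $3$, and for each $U\in\mathcal U$ the leaves in $U$, if there are any, are exactly those on one side of some edge of the tree. The result is a $2$-edge-connected cubic graph. Apply Theorem~\ref{KS} to it, avoiding $\varepsilon$, and let $M$ be the corresponding perfect matching of $H$.

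For $U\in\mathcal U$, the three edges of $H$ leaving $U$, together with at most one edge of the tree, form a minimal edge-cut. The $2$-factor contains at least two edges of this cut, so some edge of $F$ joins $U$ to $V(H)\setminus U$.

Finally, suppose that $U$ is a minimal set violating the conclusion. Then $z\notin U$, since $wz\in F$. If $H[U]$ were not $2$-edge-connected, $U$ would split into two unions of cycles $U_1,U_2$ with $d(U_1)+d(U_2)\leq5$, contrary to minimality. Hence $U\in\mathcal U$, although no edge of $F$ leaves $U$. This is a contradiction.
\end{proof}

\begin{theorem}\label{pieces}
Let $H$ be a $2$-edge-connected cubic graph.
\begin{itemize}
\item[(i)] If $H$ has no pendant edges, then it has an $\cS$-colouring in which a given edge receives a given point.
\item[(ii)] If $H$ has at least two pendant edges and $\Delta$ is any block, then $H$ has an $\cS$-colouring in which all pendant edges are coloured from $\Delta$ and a given one receives a given point of $\Delta$.
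\end{itemize}
\end{theorem}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial. Suppose that some $2$-edge-cut has a side $V_2$ without pendant edges. In (i), name the sides so that the given edge has an end in $V_1$, and replace that edge by $a_1b_1$ if it lies in the cut. Colour $H_1$ by induction, and then use (i) to colour $H_2$ so that $a_2b_2$ has the colour of $a_1b_1$. These colourings combine. We may therefore assume that there is no such cut.

In (i), $H$ is now $3$-edge-connected. By Theorem~\ref{KS} we can choose $M$ so that the given edge lies in $F$ and $\Gamma$ is $4$-edge-connected. Let $R$ consist of any one vertex of $\Gamma$. In (ii), apply Lemma~\ref{matching} with $\varepsilon$ non-pendant, and let $R$ be the set of paths of $F$. One of these paths contains $w$. In either case Lemma~\ref{trees}(i) provides $T_1$ and $T_2$.

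Working inwards from the leaves of $T_1$, choose $A\subseteq T_1$ so that the parity condition for admissibility holds at every vertex of $\Gamma$ outside $R$. Then $A$ is admissible; in (i) the condition at $R$ follows because $H$ has even order. Choose $B\subseteq T_2$ with the same degree as $A$, modulo $2$, at every vertex of $\Gamma$. Then $B$ is admissible too.

Take a $B$-signing $\beta$ with all edges of $B$ coherent. No tree of $A$ contains two paths of $F$. We can therefore take an $A$-signing $\alpha$, with all edges of $A$ coherent, that agrees with $\beta$ on the first edge of every path. Along a path the product $\alpha\beta$ changes sign exactly at the ends of edges of $A\cup B$, of which there is an even number. Hence $\alpha$ and $\beta$ also agree on the last edge of the path.

By Lemma~\ref{signs} every triangle $(t,e,f)$ now yields an $\cS$-colouring, and all pendant edges receive $t$, $e$ or $g$. In (ii) we name the points of $\Delta$ as $t,e,g$ in a suitable order and take $f\notin\Delta$. In (i) the given edge receives one of $e,f,g,h$, and the triangle can be chosen to make this any point.
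\end{proof}

\section{Construction for Bipartite Ends}\label{Sec:Bip}

An Euler tour of a $4$-regular graph can be read as a cyclic word in which each vertex occurs twice. Two vertices are \textit{interlaced} if their occurrences alternate, and this relation defines the \textit{interlace graph} of the tour. The following standard fact is used here and in the next section.

\begin{lemma}\label{interlace}
Every Euler tour of a $4$-edge-connected $4$-regular graph has a connected interlace graph.
\end{lemma}

\begin{proof}
Let $Q$ be a component of the interlace graph. The occurrences of its vertices cut the word into gaps. A vertex outside $Q$ has both occurrences in one gap, since otherwise it would divide $Q$ into two non-empty parts with no interlacing between them. The vertices in a non-empty gap would thus be joined to the other vertices by only two edges. So all gaps are empty.
\end{proof}

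Let $H$ be a connected bipartite cubic graph, with black and white vertices, and let $M$ be a perfect matching. Direct the other edges from black to white and contract $M$. This gives a connected digraph $D$ with all in-degrees and out-degrees equal to $2$. We call its vertices \textit{nodes}.

\medskip
\noindent\textbf{Trail Construction}: Cut a directed Euler tour of $D$ into trails $W_1,\ldots,W_j$, either at both visits to certain nodes or at the midpoints of certain arcs. Let $y_1,\ldots,y_{j+2}$ be distinct points.
\begin{itemize}
\item Step 1: Delete closed subtrails from each $W_i$ until it visits no uncut node twice. Colour the rest of $W_i$, which includes its first and last arcs or half-arcs, with $y_i$.
\item Step 2: The deleted arcs form a digraph in which each node has equal in-degree and out-degree, at most $2$. Split it into two families of vertex-disjoint directed cycles and colour these with $y_{j+1}$ and $y_{j+2}$. (To find the families, add loops until the digraph is regular and apply K\H{o}nig's edge-colouring theorem.)
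\item Step 3: At each uncut node two distinct colours $y,y'$ now enter and the same two colours leave. Give the corresponding edge of $M$ the colour $yy'$.
\end{itemize}
After these steps every vertex of $H$ that belongs to an uncut node sees a block.

\begin{lemma}\label{transport}
Let $\rho$ and $\rho'$ be distinct edges of a connected bipartite cubic graph, and cut both into halves. For any distinct points $p,q$ there is an $\cS$-colouring in which the halves of $\rho$ receive $p$ and $q$ in a prescribed order, and the halves of $\rho'$ receive $p$ and $q$ in some order.
\end{lemma}

\begin{proof}
One class $M$ of a $3$-edge-colouring avoids both edges. Cut the tour at the midpoints of $\rho$ and $\rho'$, and use $p$ and $q$ for the two trails.
\end{proof}

\begin{theorem}\label{bip}
Let $H$ be a $3$-edge-connected bipartite cubic graph with more than two vertices and let $\rho\in E(H)$. Then every pair of $K_{3,3}$ is a pair of $(H,\rho)$.
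\end{theorem}

\begin{proof}
We first check that the eight entries of \eqref{K33} other than $*$ are distinct. Entries in a common row or column are distinct. Up to transposing the array and interchanging its last two rows or columns, the remaining coincidences are $b=c$, $ab=ac$ and $ac=b$. The first two are equivalent and give $p=q$. The third gives $ab=c$, and so $p=b(bd)=d=c(cd)=q$.

Choose $M\ni\rho$. Every cut of $D$ has even size and is a cut of $H$, so the graph underlying $D$ is $4$-edge-connected. By Lemma~\ref{interlace} a directed Euler tour has a connected interlace graph. If that graph were complete, the tour would read $n_1\cdots n_kn_1\cdots n_k$ and $D$ would have parallel arcs, which is impossible because $H$ is simple.

In a connected graph that is not complete, every vertex lies in an induced path on three vertices. So there are three nodes, one of which is $\rho$, that occur in the tour in the cyclic order $n_1n_2n_3n_1n_3n_2$. Cutting the tour at these nodes gives one trail from $n_i$ to $n_k$ for each ordered pair $i\neq k$.

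Regard each of these six trails as a single edge from the black end of $n_i$ to the white end of $n_k$. Together with $n_1,n_2,n_3$ they form a $K_{3,3}$. Take a split colouring of it at $\rho$ with the required pair. The six trails receive distinct colours and two further points are available, so the Trail Construction extends this colouring to $H$.
\end{proof}

\section{Construction for Non-bipartite Ends}\label{Sec:Nonbip}

Throughout this section $H$ is a $3$-edge-connected non-bipartite cubic graph and $\rho\in E(H)$. By Theorem~\ref{KS} we fix $M\ni\rho$ so that $\Gamma$ is $4$-edge-connected. A \textit{solution} is a choice of $A,B,\alpha,\beta$ in the Two-Forest Construction for which $\rho\in A$ is the only incoherent edge. Now $A$ need not be a forest. We shall grow a subgraph around $\rho$, while keeping two spanning trees outside it, until the subgraph contains a cycle of the right parity.

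A \textit{core} $K$ consists of a set $L\subseteq M$ containing $\rho$, together with the cycles of $F$ that meet $L$, subject to the following condition. The ends of the edges of $L$ cut these cycles into \textit{segments}. Let $\Sigma(K)$ be the $4$-regular graph whose vertices, again called nodes, are the edges of $L$ and whose edges are the segments. We require $\Sigma(K)$ to be $4$-edge-connected. For example, $L=\{\rho\}$ defines a core.

Let $\Gamma_K$ be obtained from $\Gamma$ by identifying the cycles of $F$ in $K$ to one vertex $o$ and deleting $L$. It is $4$-edge-connected. Each spanning tree $T$ of $\Gamma_K$ has a unique subset $J(T)$ that satisfies the parity condition for admissibility at every vertex other than $o$. Let $K(T)$ be obtained from $K$ by suppressing those of its vertices that are ends of edges of $J(T)$. Note that $J(T)$ is a forest of $\Gamma$, and that it is admissible if $K(T)$ is bipartite.

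The next proof uses Kotzig's operation of reversing part of an Euler tour~\cite{Kotzig}.

\begin{lemma}\label{finish}
Let $K$ be a core, let $T$ be a spanning tree of $\Gamma_K$, and let $B$ be an admissible forest of $\Gamma$ disjoint from $L\cup T$. If $K(T)$ is not bipartite, then there is a solution.
\end{lemma}

\begin{proof}
A closed trail of $\Sigma(K)$ \textit{lifts} to a closed walk of $K(T)$: follow its segments, and cross an edge of $L$ whenever one segment finishes at one end of that edge and the next starts at the other. Call the trail odd or even according to the length of its lift. Modulo $2$ the edge set of the lift depends linearly on the set of segments, so parity is additive under symmetric difference.

The graph $K(T)$ has even order, because $H$ has even order and each cycle of $F$ outside $K$ has an even number of vertices not covered by $J(T)$. The lift of an Euler tour uses each edge of $L$ twice or not at all, so the tour is even. Each node therefore divides the tour into two closed trails of the same parity, which we call the parity of the node.

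Every Euler tour has an odd node. To see this, colour the successive vertices of its lift alternately black and white. If the node $uu'$ is even, then every visit to $u$ is at odd distance along the lift from every visit to $u'$. Were all nodes even, we would obtain a bipartition of $K(T)$.

By Lemma~\ref{interlace} the interlace graph contains a path $\rho=n_0,n_1,\ldots,n_k$ with $n_k$ odd. Choose the tour and the path so that $k$ is least, and suppose that $k>0$. Then $n_{k-1}$ is even, and the tour has the form
\[n_k\,Q_1\,n_{k-1}\,Q_2\,n_k\,Q_3\,n_{k-1}\,Q_4.\]
Reverse the closed trail formed by $Q_1$ and $Q_2$. In the new tour one of the closed trails at $n_{k-1}$ is formed by $Q_1$ and $Q_3$. It is the symmetric difference of the odd trail $Q_1Q_2$ and the even trail $Q_2Q_3$, so $n_{k-1}$ has become odd. The reversal changes interlacing only between two nodes that are both interlaced with $n_k$, so the path $n_0,\ldots,n_{k-1}$ survives. This contradicts the choice of $k$. Hence $\rho$ divides the tour into two odd closed trails.

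Sign the edges of $K(T)-L$ along each of their two lifts, starting at $\rho$, by the following rule. Consecutive edges receive equal signs if an edge of $L$ is crossed between them, and opposite signs otherwise. Since each lift is odd, the rule fails where the lift closes up at $\rho$.

Write $\rho=uu'$. If neither lift crosses $\rho$, then one supplies two equal signs at $u$ and the other supplies two equal signs at $u'$. If both cross $\rho$, then each supplies opposite signs at $u$ and $u'$. In either case we can choose the two starting signs to obtain $+,+$ at $u$ and $-,-$ at $u'$.

Now consider $s\in L\setminus\{\rho\}$. If $s$ is not crossed, then each of its ends sees two opposite signs. If it is crossed twice, then its two ends see the same two signs. Let $A$ consist of $\rho$, the edges of $J(T)$, and those $s$ whose ends see equal signs. Restoring the suppressed vertices gives an $A$-signing of the cycles of $F$ in $K$, in which all edges of $A\cap L$ except $\rho$ are coherent. As $J(T)$ is a forest of $\Gamma_K$, this signing extends to the other cycles so that the edges of $J(T)$ are coherent. The forest $B$ is disjoint from $A$ and has a signing with all of its edges coherent, so we have a solution.
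\end{proof}

Given edge-disjoint spanning trees $T_1,T_2$ of a graph, call an edge \textit{spare} if it lies in neither. An \textit{exchange} replaces one $T_i$ by a spanning tree $T_i+s-s'$, where $s$ is spare. The following argument is familiar from proofs of the tree packing theorem (see \cite[Section~2.4]{Diestel}).

\begin{lemma}\label{exchange}
In a $4$-edge-connected graph, starting from any two edge-disjoint spanning trees, each edge can be made spare by a sequence of exchanges.
\end{lemma}

\begin{proof}
Let $E'$ be the set of edges that can be made spare. At every stage, the fundamental cycles of a spare edge lie in $E'$. Exchanges therefore preserve the vertex sets of the components of $T_i\cap E'$, and each edge of $E'$ has both ends in one such component. So $T_1\cap E'$, $T_2\cap E'$ and $E'$ define the same partition of the vertices, say into $m$ parts. All edges outside $E'$ lie in the two trees, and hence there are exactly $2(m-1)$ of them. If $m\geq2$ then at least $2m$ edges join different parts. Thus $m=1$ and $E'$ contains every edge.
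\end{proof}

\begin{theorem}\label{nonbip}
Let $H$ be a $3$-edge-connected non-bipartite cubic graph and let $\rho\in E(H)$. Then every pair of $K_4$ is a pair of $(H,\rho)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{signs} it suffices to find a solution. Suppose that there is none. Call $(K,T_1,T_2)$ a \textit{state} if $K$ is a core, $T_1$ and $T_2$ are edge-disjoint spanning trees of $\Gamma_K$, and at least one $J(T_i)$ is admissible. If $J(T_1)$ is admissible, say, then $K(T_2)$ is bipartite by Lemma~\ref{finish}. Thus $J(T_2)$ is admissible, and $K(T_1)$ is bipartite by the same lemma. So in every state both graphs $K(T_i)$ are bipartite and both sets $J(T_i)$ are admissible. In particular, an exchange turns a state into a state.

States exist. Take the core with $L=\{\rho\}$, and use Lemma~\ref{trees}(ii) to find edge-disjoint spanning trees of $\Gamma-\rho$. They contain spanning trees $T_1,T_2$ of $\Gamma_K$. The second also contains an admissible forest, since $F$ has an even number of odd cycles. By Lemma~\ref{finish}, $K(T_1)$ is bipartite, and so $J(T_1)$ is admissible.

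Fix a core $K$ that occurs in a state and has $|L|$ as large as possible. Then $L\neq M$, since otherwise $K(T_1)=H$ would be bipartite. In any state with core $K$, \textit{label} each vertex of $H$ not covered by $L$ with a segment, as follows. A vertex of $K$ is labelled with the segment containing it. For any other vertex, follow $T_1$ from its cycle to $o$ and use the label of the vertex of $K$ that is reached.

We claim that the two ends of every spare edge have the same label. Suppose that a spare edge $s$ has labels $\sigma\neq\sigma'$. Its fundamental cycle $Z$ with respect to $T_1$ passes through $o$, and the edges of $Z$ have exactly two ends in $K$, one inside $\sigma$ and one inside $\sigma'$. There are two cases to consider.

\medskip
(I) Some edge $s'$ of $Z$ lies in $J(T_1)$. Exchange $T_1$ for $T=T_1+s-s'$. Then $J(T)$ is the symmetric difference of $J(T_1)$ and $Z$. So $K(T)$ differs from $K(T_1)$ only in that the lengths of $\sigma$ and $\sigma'$ change by one. The $4$-edge-connected graph $\Sigma(K)$ has a cycle that contains $\sigma$ and avoids $\sigma'$. Its lifts to $K(T)$ and $K(T_1)$ have different parities, although both graphs are bipartite.

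\medskip
(II) No edge of $Z$ lies in $J(T_1)$. Add the edges of $Z$ to $L$, and the cycles of $F$ on $Z$ to $K$, to obtain $K'$. In $\Sigma(K')$ the new nodes form a chain in which consecutive nodes are joined by two parallel edges. The first of them subdivides $\sigma$ and the last subdivides $\sigma'$; these two nodes coincide if $Z$ is a loop.

A cut of $\Sigma(K')$ with old nodes on both sides still has at least four edges. A non-empty set of new nodes also has at least four edges leaving it, namely two before its first member in the chain and two after its last. Hence $K'$ is a core. Now $T_1\setminus Z$ is a spanning tree of $\Gamma_{K'}$ containing the admissible set $J(T_1)$, which must therefore equal $J(T_1\setminus Z)$. Also $T_2$ contains a spanning tree of $\Gamma_{K'}$. So $K'$ occurs in a state, contrary to the choice of $K$.

\medskip
This proves the claim. An exchange in $T_2$ does not affect the labels. An exchange in $T_1$ reattaches a subtree along a spare edge, so by the claim it does not affect them either. By Lemma~\ref{exchange}, every edge of $M\setminus L$ therefore has the same label at both ends. Since $L\neq M$, some segment $\sigma$ occurs as a label. The vertices with this label are joined to the rest of $H$ only by the first and last edges of $\sigma$. This contradicts the $3$-edge-connectivity of $H$.
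\end{proof}

\section{Main Results}\label{Sec:Main}

We first remove the connectivity assumption from Theorems~\ref{bip} and~\ref{nonbip}.

\begin{theorem}\label{ends}
Let $\rho$ be an edge of a $2$-edge-connected cubic graph $H$. If $H$ is not bipartite, then every pair of $K_4$ is a pair of $(H,\rho)$. If $H$ is bipartite and $H-\rho$ is simple, then every pair of $K_{3,3}$ is a pair of $(H,\rho)$.
\end{theorem}

\begin{proof}
Let $(p,q)$ be a pair of the relevant kind. We use induction on the order of $H$. By Theorems~\ref{bip} and~\ref{nonbip} we may assume that there is a $2$-edge-cut $\{a_1a_2,b_1b_2\}$, with $\rho$ having an end in $V_1$. If $H-\rho$ is simple then so is $H_2-a_2b_2=H[V_2]$. Thus the induction hypothesis applies to $(H_2,a_2b_2)$ with the pairs $(p,q)$ and $(q,p)$ whenever $H_2$ and $H$ are of the same kind, that is, both bipartite or both not.

Suppose that $\rho$ lies in the cut, say $\rho=a_1a_2$. By symmetry we may assume that $H_2$ is of the same kind as $H$, and that $p$ is required at $a_1$. Use Theorem~\ref{pieces}(i) to colour $H_1$ with $p$ on $a_1b_1$. Take a split colouring of $(H_2,a_2b_2)$ with $q$ at $a_2$ and $p$ at $b_2$. These combine as required.

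Now suppose that $\rho$ has both ends in $V_1$. If $H_1$ is not bipartite, apply induction to $(H_1,\rho)$ and use Theorem~\ref{pieces}(i) to colour $H_2$ so that $a_2b_2$ has the colour of $a_1b_1$. If $H_1$ is bipartite, then $H_2$ is of the same kind as $H$. Apply Lemma~\ref{transport} to the edges $\rho$ and $a_1b_1$ of $H_1$, and complete the colouring with a split colouring of $(H_2,a_2b_2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
The bridges of $G_{16}$ can be coloured with a block $\Delta$ precisely when $\Delta\subseteq X$, and those of $G_{22}$ precisely when $\Delta\subseteq Y$. The ends of $G_{16}$ are non-bipartite and those of $G_{22}$ are bipartite, so the stated conditions are necessary.

For sufficiency, let $G$ be a connected simple cubic graph. Let $\Delta$ be a block that lies in $X$ if $G$ has a non-bipartite end, and lies in $Y$ if $G$ has a bipartite end. If $G$ is bridgeless, apply Theorem~\ref{pieces}(i). Otherwise give one bridge a colour from $\Delta$ and work outwards through the tree of pieces, regarding the bridges at each piece as pendant edges. When a piece is reached, exactly one of its bridges has been coloured, and that colour lies in $\Delta$. If the piece is an end, the colouring extends to it by Theorem~\ref{ends}. If not, it extends by Theorem~\ref{pieces}(ii), and the remaining bridges of the piece again receive colours from $\Delta$.
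\end{proof}

It remains to compare $X$ with $Y$.

\begin{lemma}\label{algebra}
Let a triangle $(t,e,f)$ satisfy \eqref{K4} and have value $x$.
\begin{itemize}
\item[(i)] If $x\neq t$, then $x\in Y$.
\item[(ii)] The triangle $(g,t,h)$ gives a split colouring of $K_4$ with pair $(f,eq)$. If its value $y=f(eq)$ differs from $x$, then the triangle $(e,p,q)$ gives one with value $xy$.
\item[(iii)] If $x=t$, then $y\neq x$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the array
\[\begin{array}{ccc} * & f & h\\ t & e & g\\ x & p & q\end{array}\]
is a split colouring of $K_{3,3}$ with pair $(t,tx)$, and hence with value $x$.

For (ii), note that $t,e,f,g,h,p,q$ are distinct. We have $th=f$ and $(gt)(gh)=eq$, and $f=ep\neq eq$. Similarly $(e,p,q)$ is a triangle, with $pq=x$ and $(ep)(eq)=y$.

For (iii), if $f(eq)=t$ then $eq=h$, and so $e=qh=g$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
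If $\cS$ has no mitre, then $X\subseteq Y$ by Lemma~\ref{algebra}(i). A block that colours the bridges of $G_{16}$ therefore colours those of $G_{22}$, and Theorem~\ref{main2} applies. If $\cS$ has a mitre, then parts (ii) and (iii) of the lemma show that $X$ contains the block $\{x,y,xy\}$, and so $\cS$ colours $G_{16}$.
\end{proof}

By \eqref{K4}, whether $\cS$ colours $G_{16}$ can be decided in $O(v^3)$ steps. Often a single configuration or a single block settles the matter.

\begin{corollary}\label{local}
\textnormal{(i)} If $\cS$ contains blocks
\[\{t,e,g\},\{t,f,h\},\{e,f,p\},\{g,h,q\},\{p,q,x\},\{e,q,r\},\{f,r,y\},\{x,y,z\}\]
on eleven distinct points, then $\cS$ is universal.

\textnormal{(ii)} If some block of $\cS$ lies in no subsystem of order $7$, then $\cS$ colours every simple cubic graph without a bipartite end.
\end{corollary}

\begin{proof}
In (i) the triangles $(t,e,f)$, $(g,t,h)$ and $(e,p,q)$ have values $x\neq t$, $y\neq g$ and $z\neq e$. So $\{x,y,z\}\subseteq X\cap Y$ by Lemma~\ref{algebra}, and Theorem~\ref{main2} applies.

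For (ii), by Theorem~\ref{main1} it suffices to show that if $X$ contains no block, then every block lies in a subsystem of order $7$. By Lemma~\ref{algebra}(ii), every instance of \eqref{K4} then satisfies $f(eq)=x$ and, symmetrically, $e(fq)=x$. Since $q=px$, this says that
\begin{equation}\label{fano}
\{e,px,fx\}\text{ and }\{f,px,ex\}\text{ are blocks.}
\end{equation}

Take any block $\{t,f,h\}$. If $ef=(te)h$ for all orderings of this block and all points $e$ outside it, then the block and any such $e$ generate a subsystem of order $7$. Otherwise we have an instance of \eqref{K4}. The triangle $(g,t,h)$ also has value $x$, and applying \eqref{fano} to it shows that $\{t,fx,hx\}$ and $\{h,fx,tx\}$ are blocks. Interchanging $(e,f,p)$ with $(g,h,q)$ shows that $\{f,hx,tx\}$ is a block as well. Hence $\{t,f,h,x,tx,fx,hx\}$ is a subsystem.
\end{proof}

\noindent\textbf{Example}: Both outcomes of Theorem~\ref{main3} occur among systems that are close to projective. Let $U$ and $W$ be finite vector spaces over $\mathbb{Z}_2$ with $\dim U\geq3$. Let $U_1,\ldots,U_k$ be $2$-dimensional subspaces of $U$ that meet pairwise in $\{0\}$, and let $z_1,\ldots,z_k$ be non-zero vectors of $W$. Put $\varphi(u,u')=z_i$ if $u$ and $u'$ span $U_i$, and $\varphi(u,u')=0$ otherwise. The rule
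\[(u,w)(u',w')=(u+u',\,w+w'+\varphi(u,u'))\]
defines a Steiner triple system on the non-zero elements of $U\times W$.

For a triangle $(t,e,f)$ with first coordinates $a,b,c$, the points $ef$ and $(te)(tf)$ have equal first coordinates, and their second coordinates differ by
\[\varphi(a,b)+\varphi(a,c)+\varphi(b,c)+\varphi(a+b,a+c).\]
If $a,b,c$ are dependent then the non-zero terms cancel in pairs. If they are independent then at most one term is non-zero, and each $z_i$ arises in this way. So $X=\{(0,z_1),\ldots,(0,z_k)\}$ and there is no mitre. The system is therefore universal if and only if three of the $z_i$ sum to zero.

\medskip
We conclude with the case that is left open. A universal system is non-affine and has a block in $X$, while a block in $X\cap Y$ guarantees universality. Our results thus decide universality for every Steiner triple system except for a non-affine system that contains a mitre and has no block in $X\cap Y$. Such a system would colour every simple cubic graph without a bipartite end, and would contain no copy of the configuration in Corollary~\ref{local}(i). We know of no example, but we have not proved that none exists.

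\begin{thebibliography}{99}
\bibitem{Diestel} R.~Diestel, \textit{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{EF} J.~Edmonds and D.R.~Fulkerson, Transversals and matroid partition, \textit{J. Res. Nat. Bur. Standards Sect. B} 69B (1965), 147--153.

\bibitem{GGKS} M.J.~Grannell, T.S.~Griggs, M.~Knor and M.~\v{S}koviera, A Steiner triple system which colors all cubic graphs, \textit{J. Graph Theory} 46 (2004), 15--24.

\bibitem{GGMS} M.J.~Grannell, T.S.~Griggs, E.~M\'a\v{c}ajov\'a and M.~\v{S}koviera, Coloring cubic graphs by point-intransitive Steiner triple systems, \textit{J. Graph Theory} 74 (2013), 163--181.

\bibitem{HS} F.~Holroyd and M.~\v{S}koviera, Colouring of cubic graphs by Steiner triple systems, \textit{J. Combin. Theory Ser. B} 91 (2004), 57--66.

\bibitem{KS} T.~Kaiser and R.~\v{S}krekovski, Cycles intersecting edge-cuts of prescribed sizes, \textit{SIAM J. Discrete Math.} 22 (2008), 861--874.

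\bibitem{Kotzig} A.~Kotzig, Eulerian lines in finite $4$-valent graphs and their transformations, in \textit{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 219--230.

\bibitem{K+} D.~Kr\'al', E.~M\'a\v{c}ajov\'a, O.~Pangr\'ac, A.~Raspaud, J.-S.~Sereni and M.~\v{S}koviera, Projective, affine, and abelian colorings of cubic graphs, \textit{European J. Combin.} 30 (2009), 53--69.

\bibitem{KMPS} D.~Kr\'al', E.~M\'a\v{c}ajov\'a, A.~P\'or and J.-S.~Sereni, Characterisation results for Steiner triple systems and their application to edge-colourings of cubic graphs, \textit{Canad. J. Math.} 62 (2010), 355--381.

\bibitem{MS} E.~M\'a\v{c}ajov\'a and M.~\v{S}koviera, Fano colourings of cubic graphs and the Fulkerson conjecture, \textit{Theoret. Comput. Sci.} 349 (2005), 112--120.

\bibitem{PS} D.~P\'al and M.~\v{S}koviera, Colouring cubic graphs by small Steiner triple systems, \textit{Graphs Combin.} 23 (2007), 217--228.
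\end{thebibliography}

\end{document}
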